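# The Stability of Standing Waves beyond the Newell Criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Standing waves of two coupled complex Ginzburg-Landau equations are shown to be linearly stable against all side bands if and only if an explicit cubic and an explicit quintic are positive. Strict positivity implies nonlinear stability on the infinite line. The criterion is used to decide when standing waves survive beyond the Newell line, where all traveling waves are unstable. We obtain a closed-form condition that is necessary for all coefficients and also sufficient on an open set that includes weak coupling, where it yields a sharp threshold. Just beyond the Newell line, stability sets in at a distance from onset that is cubic in the Newell parameter, with an explicit prefactor. Dispersive cross-coupling stabilizes standing waves arbitrarily far beyond that line, and the order of the required coupling is determined.

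## I. Introduction

Two counterpropagating waves near a supercritical Hopf bifurcation are modeled by

$$\begin{aligned}\partial_tA+u\partial_yA&=\mu A+(1+ib)\partial_y^2A-c|A|^2A-h|B|^2A,\\ \partial_tB-u\partial_yB&=\mu B+(1+ib)\partial_y^2B-c|B|^2B-h|A|^2B.\end{aligned}\tag{1}$$

The amplitudes are scaled so that $c=1+ic_i$. We take $h=h_r+ih_i$ with $|h_r|<1$, so that standing waves are stable to uniform perturbations. The following combinations recur:

$$n=1+bc_i,\qquad \nu=\max(-n,0),\qquad d=1+b^2,\qquad a=1-h_r^2,$$
$$g=h_r(h_i-c_ih_r),\qquad \gamma=bg.$$

For a single traveling wave, the Newell criterion $n>0$ decides whether any wavenumber is stable [1,2]. It plays the same role for standing waves in the non-local equations obtained for large group velocity [3,4]. Within (1), standing waves were first analyzed at the band center or for special coefficients [5–8]. Later work has treated sources and sinks [9] and more general nonlinearities [10].

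The closest work is that of Riecke and Kramer [4]. They derived two long-wave stability limits for all wavenumbers and showed that a short-wave instability generically intervenes. Except for $u=0$ near the band center and in the non-local limit, they located it numerically. In one numerical example with $n<0$ they also saw standing waves regain stability above onset. Plane waves that survive at the Newell line are also known in a different model, with a slow real mode [11]. We know of no earlier criterion for the existence of stable standing waves of (1) when $n<0$.

In Sec. II the long-wave conditions of [4] are completed to a necessary and sufficient criterion. Sec. III contains the main result, the replacement (14) of the Newell criterion. Its weak-coupling form is

$$1+bc_i>-\tfrac12\left(\sqrt2\,|\gamma|-\gamma\right).$$

The same section gives the law for the restabilization. Strong dispersion is treated in Sec. IV and nonlinear stability in Sec. V.

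## II. The Stability of Standing Waves at All Perturbation Wavenumbers

The standing waves are $Fe^{i(\omega t\pm p_0y)}$, with $F^2=(\mu-p_0^2)/(1+h_r)$. We multiply them by $e^{Z_\pm}$, where $Z_\pm=r_\pm+i\phi_\pm$. Time is measured in units of $1/(2F^2)$ and length in units of $1/(\sqrt2F)$. Then (1) becomes

$$\partial_tZ_\pm\pm(U-iV)\partial_yZ_\pm=(1+ib)\left[\partial_y^2Z_\pm+(\partial_yZ_\pm)^2\right]-\frac c2(e^{2r_\pm}-1)-\frac h2(e^{2r_\mp}-1),\tag{2}$$

with

$$U=\frac{u+2bp_0}{\sqrt2F},\qquad V=\frac{2p_0}{\sqrt2F}.\tag{3}$$

For modes $e^{\lambda t+ipy}$ put $s=p^2$, $z_\pm=\lambda+s\pm iUp$ and $\kappa_\pm=bs\mp iVp$. The linearization of (2) is

$$(z_\pm+1)r_\pm-\kappa_\pm\phi_\pm+h_rr_\mp=0,\qquad(\kappa_\pm+c_i)r_\pm+z_\pm\phi_\pm+h_ir_\mp=0.$$

Its determinant is $D=P_+P_--Q_+Q_-$, where $P_\pm=z_\pm(z_\pm+1)+\kappa_\pm(\kappa_\pm+c_i)$ and $Q_\pm=h_rz_\pm+h_i\kappa_\pm$. Introduce

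$$Y=1+2s,\qquad K=c_i+2bs,\qquad J=2bh_is-h_r,\qquad m=h_rU-h_iV,$$
$$\zeta=\lambda+Y/2,\qquad E=s(n+ds-U^2-V^2)-Y^2/4.$$

Then $P_\pm=\zeta^2+E\pm ip(2U\zeta-KV)$ and $Q_\pm=h_r\zeta+J/2\pm ipm$. Hence $D=\zeta^4+e_2\zeta^2+e_1\zeta+e_0$ is a real quartic, with

$$e_2=2E+4sU^2-h_r^2,\qquad e_1=-4sKUV-h_rJ,\qquad e_0=E^2+sK^2V^2-J^2/4-sm^2.$$

Following Routh and Hurwitz, we consider two symmetric functions of the roots $\lambda_j$. The first is $\prod\lambda_j=D|_{\lambda=0}=sS(s)$, where

$$S=s(n+ds-U^2-V^2)^2+(YU-KV)^2-s(h_r+bh_i)^2-m^2.\tag{4}$$

The second follows from the resolvent cubic of $D$:

$$\prod_{i<j}(\lambda_i+\lambda_j)=\prod_{j=2}^4\left[Y^2-(\zeta_1+\zeta_j)^2\right]=Y^2\left[(Y^2+e_2)^2-4e_0\right]-e_1^2\equiv4sH(s).$$

To evaluate it we use

$$(Y^2+e_2)^2-4E^2=(Y^2-h_r^2+4sU^2)\left[4s(n+ds-V^2)-h_r^2\right],$$
$$J^2-h_r^2Y^2=4s\left[(b^2h_i^2-h_r^2)s-h_r(h_r+bh_i)\right].$$

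The result is

$$H=H_0+4sU^2T-Y^2(R-|h|^2)V^2-2h_rN\,UV,\tag{5}$$

where

$$\begin{aligned}R&=Y^2+K^2=|c|^2+4s(n+ds),\\ T&=Y^2(n+ds)-RV^2,\\ N&=h_iY^2+KJ=h_i-c_ih_r+2\left[(1+n)h_i-bh_r\right]s+4dh_is^2,\\ H_0&=(Y^2-h_r^2)\left[Y^2(n+ds)+(b^2h_i^2-h_r^2)s-h_r(h_r+bh_i)\right].\end{aligned}\tag{6}$$

Since $h_r(h_r+bh_i)=\gamma+nh_r^2$, one also has

$$H_0=(Y^2-h_r^2)\left[(Y^2-h_r^2)n-\gamma+(dY^2+b^2h_i^2-h_r^2)s\right].\tag{7}$$

**Result 1.** *All four roots satisfy $\operatorname{Re}\lambda<0$ for every $p\neq0$ if and only if $S(s)>0$ and $H(s)>0$ for all $s>0$. If $S$ or $H$ is negative somewhere, the wave is unstable.*

To see this, note that each of the two products has an even number of factors and is closed under conjugation. Both are therefore positive if the roots lie in the open left half-plane, and non-negative if they lie in its closure. Conversely, for large $s$ the roots are $-(1\pm ib)s+o(s)$. As $s$ decreases, a root can reach the imaginary axis only at $\lambda=0$, which requires $S=0$, or together with its conjugate, which requires $H=0$.

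From now on a wave is called *stable* if $S$ and $H$ are positive on all of $[0,\infty)$. The criterion has three consequences.

i) At $p=0$ the roots are $0$, $0$ and $-1\pm h_r$. For $S(0)>0$ the two products show that the phase modes obey

$$\lambda=\pm ip\sqrt{S(0)/a}-p^2H(0)/a^2+O(p^3),\tag{8}$$

with

$$H(0)=a(an-\gamma)-(|c|^2-|h|^2)V^2-2gUV.\tag{9}$$

Thus $S(0)=0$ and $H(0)=0$ are the two long-wave limits of [4]. The remaining limits are positive double roots of $S$ (steady short waves) or of $H$ (oscillatory short waves).

ii) At fixed $u$, $p_0$ and $s$, both $S$ and $H$ are at most quadratic in $1/F^2$. Each neutral value of $\mu$ is therefore given in closed form. Moreover $H$ is concave in $1/F^2$, since its leading term is $-4sRU^2V^2$. For every $p_0$, the values of $\mu$ that satisfy all the conditions $H>0$ consequently form a single, possibly empty, interval.

iii) Stability is an open condition, because the leading coefficients of $S$ and $H$ in $s$ are $d^2$ and $16d$. It is invariant under $(U,V)\to(-U,-V)$. For any given $u\ne0$, every pair with $U\neq bV$ is realized, up to this sign, by

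$$F^2=\frac{u^2}{2(U-bV)^2},\qquad p_0=\frac{uV}{2(U-bV)},\qquad\mu=p_0^2+(1+h_r)F^2.\tag{10}$$

Whether a stable standing wave exists for some $(\mu,p_0)$ therefore depends only on $(b,c,h)$. We assume $u\neq0$ below.

## III. Analysis near the Newell Line

In this section the coefficients lie in a compact set on which $|h_r|<1$, and $C$ denotes constants depending only on that set.

### A. Large group velocity

We need two estimates. First,

$$S>0\text{ on }[0,\infty)\quad\text{if }|V|\le1\text{ and }|U|\ge C.\tag{11}$$

Indeed, $|K|\le CY$ and $s\le Y^2$, so (4) gives $S/Y^2\ge(|U|-C)^2-(|h_rU|+C)^2-C$ for large $|U|$. Second,

$$\begin{gathered}H>0\text{ on }[s_0,\infty)\quad\text{if}\quad C(\nu+V^2)\le s_0\le1\\ \text{and}\quad U^2s_0^2\ge C\left[\nu+|g|+V^2+|UV|(|g|+s_0)\right].\end{gathered}\tag{12}$$

For $s\ge s_0$, the bound $R\le CY^2$ gives $T\ge sY^2/2$. Eq. (7) gives $H_0\ge-Y^4(\nu+|\gamma|)$, and (6) gives $|h_rN|\le|g|+CsY$. Therefore

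$$H\ge2U^2s^2Y^2-CY^4(\nu+|g|+V^2)-C|UV|(|g|+sY).$$

Dividing by $s^2Y^2$ and using $1\le Y\le3s/s_0$ proves (12).

These estimates locate the points at which the Newell line is a true boundary. Suppose that $n>0$, or that $n=0$ and $g\neq0$. Fix $UV$ so that $a(an-\gamma)-2gUV>0$, and let $U\to\infty$. After the non-negative term $4sU^2Y^2(n+ds)$ is dropped, $H$ converges uniformly on $[0,1]$ to a polynomial that is positive at $s=0$. Hence $H>0$ on a fixed interval $[0,s_0]$, and (11,12) give stability.

If $n=g=0$, then $H(0)=(|h|^2-|c|^2)V^2$, so no wave is stable for $|h|\le|c|$. For $|h|>|c|$, the condition $g=0$ forces $h_r=0$, and then

$$H=s(dY^4-4RU^2V^2)+4ds^2Y^2(U^2-V^2)+Y^2(h_i^2-|c|^2)V^2+b^2h_i^2sY^2.$$

This is positive for small fixed $UV\ne0$ and large $U$, and (11) applies.

The boundary of the set of coefficients that admit stable standing waves thus meets $n=0$ exactly in

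$$\Sigma=\{n=0,\ \gamma=0,\ |h|\le|c|\}.$$

At every other point of the Newell line, stable waves persist into $n<0$.

### B. The replacement of the Newell criterion

Let $n<0$ and $0<s\le\nu/d$, so that $R\le|c|^2$. Eq. (5) can be written as

$$H=H_0-Y^2\left[(|c|^2-R)U^2+(R-|h|^2)V^2\right]-2h_rN\,UV-4sRU^2V^2.$$

If $R\ge|h|^2$, the infimum of the bracket at fixed $UV$ is $2|UV|\sqrt{(|c|^2-R)(R-|h|^2)}$. Maximizing over $UV$ then gives

$$\sup_{U,V}H=\Phi(s)\equiv H_0+\frac{\left[\,|h_rN|-Y^2\sqrt{(|c|^2-R)(R-|h|^2)}\,\right]_+^2}{4sR},\tag{13}$$

where $[x]_+=\max(x,0)$. If $R<|h|^2$, the supremum is infinite and we set $\Phi=+\infty$.

**Result 2.** *Let $n<0$.*

*(a) For all coefficients, a stable standing wave can exist only if*

$$\Phi(s)>0\qquad\text{for }0<s\le\nu/d.\tag{14}$$

*If $\Phi$ is negative somewhere, all standing waves are unstable for every $\mu$.*

*(b) In a neighborhood of each point of $\Sigma$ with $|h|<|c|$, condition (14) is also sufficient.*

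*(c) Fix $b\neq0$, a bound on $|c_i|$, and $\delta>0$, and put*

$$\Gamma=\tfrac12\left(\sqrt2\,|\gamma|-\gamma\right).\tag{15}$$

*For sufficiently small $|h|$, stable standing waves exist if $\nu\le(1-\delta)\Gamma$, and all are unstable if $\nu\ge(1+\delta)\Gamma$.*

Part (a) follows from (13) and Result 1. For (b), we must pass from a good wave for each $s$ to one wave that is good for all $s$.

Take any sequence of coefficients with $n<0$ converging to a point of $\Sigma$ with $|h|<|c|$. At that point $b\ne0$ and $|c|^2=d/b^2$. Put $\epsilon=\nu+|\gamma|$. Along a subsequence, $\nu/\epsilon\to\hat\nu$ and $\gamma/\epsilon\to\hat\gamma$, with $\hat\nu+|\hat\gamma|=1$. Use the variables

$$s=\epsilon\sigma/d,\qquad\xi=4\epsilon U^2/d>0,\qquad\vartheta=-2UV/b,\qquad w=(\xi,\vartheta),$$

for which $V^2=\epsilon b^2\vartheta^2/(d\xi)$. By (5–7), the function $f_\epsilon=H/\epsilon$ converges locally uniformly, with its derivatives, to

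$$f=k\sigma-a^2\hat\nu+\hat\gamma(\vartheta-a)+j\sigma\vartheta+\xi\sigma(\sigma-\hat\nu)-(\sigma+e/\xi)\vartheta^2.\tag{16}$$

The constants, evaluated at the limit point, are

$$k=\frac{a(d+b^2h_i^2-h_r^2)}d>0,\qquad e=1-\frac{|h|^2}{|c|^2}>0,\qquad j=\frac{2bh_r(h_i-bh_r)}d.$$

For small $\epsilon$ one has $R\ge|c|^2-\nu^2/d>|h|^2$. Since $\vartheta^2/\xi$ is convex, $f_\epsilon$ is then concave in $w$ on the whole half-plane $\xi>0$. The function $G(w)=\min_{\sigma\ge0}f$ is continuous and concave.

On a compact set of $w$, we have $U^2$ of order $1/\epsilon$, $V^2=O(\epsilon)$ and $UV=O(1)$. Thus (11) holds, and (12) holds with $s_0=M\epsilon/d$ for a large fixed $M$. We enlarge $M$ so that the minimum defining $G$ is attained in $[0,M]$. For small $\epsilon$ it follows that

$$\text{the wave }w\text{ is stable if }f_\epsilon(\sigma,w)>0\text{ for }0\le\sigma\le M.\tag{17}$$

In particular, $G(w)>0$ implies stability. Three cases arise.

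i) $\hat\nu=0$. Fix $\vartheta$ with $\hat\gamma(\vartheta-a)>0$. Then

$$G\ge\hat\gamma(\vartheta-a)-\frac{e\vartheta^2}{\xi}-\frac{(k+j\vartheta-\vartheta^2)^2}{4\xi}.$$

This is positive for large $\xi$, so stable waves exist.

ii) $\hat\gamma=0$. Dropping the square root in (13) gives $\limsup\Phi/\epsilon\le k\sigma-a^2+j^2\sigma/4$ for $0<\sigma<1$. This is negative for small $\sigma$, so (14) fails and all waves are unstable.

iii) $\hat\nu>0$ and $\hat\gamma\ne0$. Put $G_0=-a^2\hat\nu-a\hat\gamma$. For small $\xi$ and $\vartheta=\hat\gamma\xi/(2e)$, the minimum of $f$ lies at $\sigma=0$ and equals $G_0+\hat\gamma^2\xi/(4e)>G_0$. Choose $G_1$ with $G_0<G_1<\sup G$, and let $\mathcal K=\{G\ge G_1\}$.

This convex set is compact in the half-plane. Indeed, the bound $f(0,w)\le G_0+\hat\gamma^2\xi/(4e)$ keeps $\xi$ away from zero, and

$$f(\hat\nu/2,w)\le C+C|\vartheta|-\hat\nu\vartheta^2/2-\hat\nu^2\xi/4$$

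bounds $\xi$ and $\vartheta$.

Since $\partial_\sigma^2f=2\xi>0$, the function $f_\epsilon$ is convex in $\sigma$ on $[0,M]\times\mathcal K$ for small $\epsilon$. A continuous convex-concave function on a product of compact convex sets has a saddle point [12]; call it $(\sigma_\epsilon,w_\epsilon)$. The point $w_\epsilon$ maximizes $\min_\sigma f_\epsilon$, which tends uniformly to $G$ on $\mathcal K$. As $G=G_1$ on the boundary of $\mathcal K$, the point $w_\epsilon$ is interior.

By concavity, $w_\epsilon$ then maximizes $f_\epsilon(\sigma_\epsilon,\cdot)$ over the whole half-plane. So $\sup_{U,V}H$ is finite at $s_\epsilon=\epsilon\sigma_\epsilon/d$. This excludes $s_\epsilon>\nu/d$ (take $V=0$ and $U\to\infty$). It also excludes $s_\epsilon=0$ (take $-gUV\to\infty$ and $V\to0$ in (9)). Hence $0<s_\epsilon\le\nu/d$ and

$$\min_{0\le\sigma\le M}f_\epsilon(\sigma,w_\epsilon)=\Phi(s_\epsilon)/\epsilon\longrightarrow\max G.\tag{18}$$

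If (14) holds, (17) and (18) show that $w_\epsilon$ is stable.

In none of the three cases can the subsequence satisfy (14) and lack stable waves. This proves (b).

For (c), take a sequence with $h\to0$. If $\nu$ tends to a positive limit, then $\Gamma\to0$ and $\Phi(\nu/2d)$ tends to $-Y^4\nu/2<0$, as claimed. If $\nu\to0$, then (16) applies with $a=e=k=1$ and $j=0$. With $x=\sigma-\vartheta^2/\xi$ it reads

$$f=\xi x^2+(1+\vartheta^2-\xi\hat\nu)x+q(\vartheta),\qquad q=\hat\gamma(\vartheta-1)-\hat\nu(1+\vartheta^2).$$

Taking $x=0$ shows that $G\le q$, and equality holds at $\xi=(1+\vartheta^2)/\hat\nu$. In case iii), therefore,

$$\max G=\frac{\hat\gamma^2}{4\hat\nu}-\hat\gamma-\hat\nu.$$

This has the sign of $\frac12(\sqrt2|\hat\gamma|-\hat\gamma)-\hat\nu$. Together with (17), (18) and cases i) and ii), this proves (c).

### C. Restabilization above onset

Let $\mu_*$ be the infimum of the values of $\mu$ at which some standing wave is stable.

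**Result 3.** *Fix $u\neq0$, and let the coefficients approach a point with $n=0$ and $\gamma\ne0$ from the side $n<0$. Then*

$$\mu_*=\frac{32}{27}\,\frac{(1+h_r)\,u^2\,\nu^3}{(1+b^2)\,\gamma^2}\,\bigl(1+o(1)\bigr).\tag{19}$$

The leading term in (19) equals $(1+h_r)u^2/(2U_*^2)$, where

$$U_*=\frac{3\sqrt3}{8}\sqrt d\,|\gamma|\,\nu^{-3/2}.$$

Fix $0<\eta<1$, and recall that $|b||c|\to\sqrt d$.

For the upper bound take $U=\eta U_*$ and $|c|^2V^2=\nu/3$, with $gUV<0$. With $s=\nu\sigma/d$, (5) gives

$$\frac{H}{U^2\nu^2}\to\frac4d\left[\left(\sigma-\frac23\right)^2+\frac49\left(\frac1\eta-1\right)\right]>0,$$

uniformly for bounded $\sigma$. Larger $s$ are covered by (12) with $s_0=M\nu$, because $U^2s_0^2$ is of order $M^2/\nu$ and $|UV|$ is of order $1/\nu$. By (11) the wave is stable. By (10), its value of $\mu$ is asymptotic to $\eta^{-2}$ times the leading term of (19).

For the lower bound consider any waves with $\mu\le\eta^2(1+h_r)u^2/(2U_*^2)$. Then $p_0\to0$, and (3) gives $|U|\ge(1-o(1))U_*/\eta$. Along a subsequence, one of two alternatives holds.

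- $|V|$ stays away from zero. At a small fixed $s$ we then have $T\le-V^2/2$. Hence $H\le-2sU^2V^2+C(1+V^2+|UV|)<0$.
- $V\to0$. Put $\ell=\nu+|c|^2V^2$ and $s=\ell/(2d)$. Then
$$H\le-(1-o(1))\frac{U^2\ell^2}{d}+(2|g|+o(1))|UV|+C.$$
The quotient $|V|/\ell^2$ is largest at $|c|^2V^2=\nu/3$. The ratio of the second term to the magnitude of the first is therefore at most $(1+o(1))U_*/|U|\le\eta+o(1)$. Since $U^2\ell^2\to\infty$, again $H<0$.

These waves are all unstable. Letting $\eta\to1$ proves (19).

The cubic power offers an explanation of why the unstable gap found numerically in [4] is so narrow.

## IV. Analysis for Strong Dispersion

We now fix $b\ne0$ and $|h_r|<1$, and allow $c_i$ to be arbitrary. Constants depend only on $b$ and $h_r$.

**Result 4.** *There are positive constants $\Lambda_0$, $\Lambda_1$ and $\nu_1$ with the following properties.*

*(a) For every $c_i$, stable standing waves exist if $|h_i|\ge\Lambda_0|c|$.*

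*(b) If $\nu\ge\nu_1$ and $|h_i|\le\Lambda_1|c|$, all standing waves are unstable.*

Thus no condition on $b$ and $c$ alone can exclude stable standing waves. Far beyond the Newell line, the smallest stabilizing $|h_i|$ is of exact order $|c|$.

Write $\rho=|c|\ge1$ and $|h_i|=\Lambda\rho$. Then $|n|\le C\rho$, $|K|\le C\rho Y$ and $R\le C\rho^2Y^2$. For (a) choose

$$U=\Lambda^{3/4}\rho^{1/2},\qquad|V|=\Lambda^{-1/3}\rho^{-1/2},\qquad h_rh_iUV\le0.$$

All $o(\cdot)$ terms below refer to $\Lambda\to\infty$ and are uniform in $\rho$ and $s$.

Since $KV=o(YU)$ and $h_iV=o(U)$, we have $(YU-KV)^2-m^2\ge aY^2U^2/2$. The remaining negative term in (4) is $s(h_r+bh_i)^2=o(sU^4)$. For $ds\le U^2/2$ it is dominated by the first term of (4), which is at least $sU^4/9$. For $ds\ge U^2/2$ it is dominated by $aY^2U^2/2\ge asU^4/d$. So $S>0$.

To bound $H$, note that $Y^2(n+ds)$ is negative only for $s\le C\rho$, where $Y^2\le1+C\rho s$. Hence $Y^2(n+ds)\ge-C(\rho+\rho^2s)$. Also $N=h_i(Y^2+2bsK)-h_rK$, with $Y^2+2bsK\ge-C\rho s$. The four terms of (5), divided by $Y^2$, therefore satisfy

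$$\begin{aligned}H_0/Y^2&\ge ab^2\Lambda^2\rho^2s-C(\Lambda\rho+\rho^2s),\\4sU^2T/Y^2&\ge4d\Lambda^{3/2}\rho s^2-C\Lambda^{3/2}\rho^2s,\\(|h|^2-R)V^2&\ge\Lambda^{4/3}\rho-C\rho(1+s^2),\\-2h_rN\,UV/Y^2&\ge-C\left(\Lambda^{17/12}\rho^2s+\Lambda^{5/12}\rho\right).\end{aligned}$$

Their sum is at least

$$(1-o(1))\left[\Lambda^{4/3}\rho+ab^2\Lambda^2\rho^2s+4d\Lambda^{3/2}\rho s^2\right]>0,$$

which proves (a).

For (b) let $\Lambda\le1/2$ and $\nu\to\infty$, so that $\nu=|b|\rho+O(1)$. Take $s=\alpha/\rho$ with $\alpha=1/(a|b|)$. Then $s\le\nu/d$, $R=\rho^2+O(1)>|h|^2$, and $|N|\le\rho(1+\Lambda+2|b|\Lambda\alpha)+O(1)$. Eq. (13) gives

$$\frac{\Phi}{\rho}\le a\left(-|b|+|b|\Lambda+b^2\Lambda^2\alpha\right)+\frac{(1+\Lambda+2|b|\Lambda\alpha)^2}{4\alpha}+O(1/\rho).$$

At $\Lambda=0$ the right side is $-\frac34a|b|+O(1/\rho)$. It is therefore negative for small $\Lambda$ and large $\rho$, and Result 2(a) applies.

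## V. Nonlinear Evolution in the Stable Regimes

The stability found above persists in the full equations. The argument is the standard diffusive one, developed for single waves in [13] and for several neutral modes in [14].

Put $q_\pm=\partial_y\phi_\pm$ and $\langle p\rangle=\sqrt{1+p^2}$. In terms of Fourier transforms, let $W=(\langle p\rangle\hat r_\pm,\hat q_\pm)$.

**Result 5.** *Let the wave be stable. If $\mathcal E_0=\|W(0)\|_{L^1}+\|W(0)\|_{L^\infty}$ is small, the solution exists for all $t>0$ and*

$$\sup_y\left(|r_\pm|+|\partial_y\phi_\pm|\right)\le C\mathcal E_0(1+t)^{-1/2}.$$

Eq. (2) has the form $\partial_tW=L(p)W+\mathcal N$, with $\mathcal N=(\langle p\rangle\hat w_1,\,ip\,\hat w_2)$. Here $w=(w_1,w_2)$ collects the real and imaginary parts of the nonlinear terms. These are entire functions of $r_\pm$, $\partial_yr_\pm$ and $q_\pm$ that vanish to second order. For $\|W\|_1\le1$, Young's inequality gives

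$$\|\hat w\|_\infty\le C\|W\|_1\|W\|_\infty,\qquad\|\hat w\|_1\le C\|W\|_1^2.$$

The linear part is estimated in three ranges.

- For large $|p|$, the Hermitian part of $L$ is $-p^2+O(|p|)$.
- For intermediate $|p|$, Result 1 gives uniform exponential decay.
- At $p=0$ the $q$-rows of $L$ vanish. The double eigenvalue $0$ is thus semisimple, and its projection annihilates the $r$-directions. By (8) it splits at first order with distinct speeds, so the two eigenprojections stay bounded as $p\to0$.

For some $\theta>0$ and all $p$, it follows that

$$|e^{tL}|\le Ce^{-\theta p^2t},\qquad|e^{tL}\mathcal N|\le C\left(|p|e^{-\theta p^2t}+e^{-\theta(1+p^2)t}\right)|\hat w|.$$

The last bracket is $O(t^{-1/2})$ in $L^\infty(dp)$ and $O(t^{-1})$ in $L^1(dp)$. With $\mathcal E=\sup_t\left[\|W\|_\infty+(1+t)^{1/2}\|W\|_1\right]$, Duhamel's formula gives

$$\|W\|_\infty\le C\mathcal E_0+C\mathcal E^2\int_0^t\frac{dt'}{(t-t')^{1/2}(1+t')^{1/2}},$$

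$$\|W\|_1\le\frac{C\mathcal E_0}{(1+t)^{1/2}}+C\mathcal E^2\left[\int_0^{t/2}\frac{dt'}{(t-t')(1+t')^{1/2}}+\int_{t/2}^t\frac{dt'}{(t-t')^{1/2}(1+t')}\right].$$

The first integral is bounded, and the other two are $O((1+t)^{-1/2})$. Hence $\mathcal E\le C(\mathcal E_0+\mathcal E^2)$. The same bounds for differences make the Duhamel map a contraction on the ball $\mathcal E\le2C\mathcal E_0$. The phases are recovered by integrating (2) in time, which proves Result 5.

## VI. Conclusion

The side-band stability of standing waves is decided, for all coefficients and wavenumbers, by the two polynomials (4) and (5). Their constant terms are the long-wave results of [4].

With non-zero group velocity, the Newell criterion is sufficient but not necessary for stable standing waves to exist. Beyond the Newell line it is replaced by (14), with the sharp weak-coupling threshold (15) and the onset law (19). Cross-coupling $|h_i|$ of order $|c|$ restores stable waves however strongly the Newell criterion is violated. All of these waves are nonlinearly stable.

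The sufficiency of (14) has been proved only in the neighborhoods of Result 2(b), whose size we have not estimated. Elsewhere, each given wave is still decided by Result 1, but we have no closed form for the boundary in coefficient space.

The results concern (1) in one dimension. For group velocities of order one, higher-order terms of the underlying physical equations may modify them. For traveling rectangles in two dimensions they are necessary conditions only.

## References

1. A. C. Newell, Lect. Appl. Math. **15**, 157 (1974).
2. J. T. Stuart and R. C. DiPrima, Proc. R. Soc. Lond. A **362**, 27 (1978).
3. E. Knobloch and J. De Luca, Nonlinearity **3**, 975 (1990).
4. H. Riecke and L. Kramer, *The stability of standing waves with small group velocity*, arXiv:patt-sol/9805005.
5. P. Coullet, S. Fauve and E. Tirapegui, J. Physique Lett. **46**, L787 (1985).
6. B. J. Matkowsky and V. A. Volpert, Quart. Appl. Math. **51**, 265 (1993).
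7. H. Sakaguchi, Prog. Theor. Phys. **93**, 491 (1995).
8. M. San Miguel, Phys. Rev. Lett. **75**, 425 (1995).
9. M. van Hecke, C. Storm and W. van Saarloos, Physica D **134**, 1 (1999).
10. R. A. Van Gorder et al., *Coupled complex Ginzburg-Landau systems with saturable nonlinearity and asymmetric cross-phase modulation*, arXiv:1710.07968.
11. M. Ipsen and P. G. Sørensen, *Finite wavelength instabilities in a slow mode coupled complex Ginzburg-Landau equation*, arXiv:chao-dyn/9909028.
12. M. Sion, Pacific J. Math. **8**, 171 (1958).
13. T. Kapitula, Commun. Pure Appl. Math. **47**, 831 (1994).
14. M. A. Johnson, P. Noble, L. M. Rodrigues and K. Zumbrun, Invent. Math. **197**, 115 (2014).
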